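\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}

\title{On Distance-Regular Covers of Complete Graphs\\ in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite family of distance-regular graphs with new intersection arrays. We show that every ovoid of $Q^+(7,q)$ gives an antipodal distance-regular graph on $q^7$ vertices with intersection array $\{q^4-1,q^4-q,1;1,q,q^4-1\}$. Such graphs therefore exist whenever $q$ is a prime, or a prime power with $q\not\equiv1\pmod 6$. They were previously known only for even $q$, by work of de Caen, Mathon, Moorhouse and Fon-Der-Flaass. For every prime $p$, this settles the existence problem for antipodal distance-regular covers of $K_{p^4}$ with $a_1=c_2-2$. We also prove that the Brouwer--Pasechnik graph extends to a cover with the above array if and only if $Q^+(7,q)$ has an ovoid. Finally, we show that one ovoid yields at least $q^{3q^2/2-13q}$ non-isomorphic graphs.
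\end{abstract}

\section{Introduction}

Let $\Gamma$ be a graph whose vertices are partitioned into $n\geq3$ independent sets of size $r\geq2$, called fibres, so that any two fibres are joined by a perfect matching. We call $\Gamma$ an $(n,r,c)$-cover if any two non-adjacent vertices in different fibres have exactly $c\geq1$ common neighbours. By \cite[Lemma 3.1]{GH}, these graphs are precisely the antipodal distance-regular graphs of diameter three. The intersection array of an $(n,r,c)$-cover is
$$
\{n-1,\ (r-1)c,\ 1;\ 1,\ c,\ n-1\},
$$
and adjacent vertices have $a_1=n-2-(r-1)c$ common neighbours. The basic problem of the subject is to decide which triples $(n,r,c)$ occur. In what follows, $q$ is a power of a prime $p$. Background on distance-regular graphs can be found in \cite{BCN}.

We are concerned with covers for which $n=rc$, or equivalently $a_1=c-2$. This is the class that contains the covers defined by skew generalized Hadamard matrices. The main known constructions with $n=rc$ and $r>2$ are the following, and further details are given in \cite{CGSZ,GH,KP}.

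\begin{enumerate}
\item Symplectic forms give the $(q^{2m},q,q^{2m-1})$-covers of Thas and Somma. Taking quotients, one gets a $(p^{2m},r,p^{2m}/r)$-cover for every divisor $r>1$ of $p^m$, see \cite{GH}.
\item A generalized quadrangle of order $(q-1,q+1)$ with a spread gives a $(q^2,q,q)$-cover, by a construction of Brouwer, see \cite[Section 12.5]{BCN}.
\item A generalized Hadamard matrix of order $m$ over a group of order $r$ gives an $(m^2,r,m^2/r)$-cover, by a theorem of Klin and Pech \cite{KP}. Here $r$ divides $m$.
\item There is a $(2^{2t},2^{2t-1},2)$-cover for every $t$, found by de Caen, Mathon and Moorhouse \cite{CMM} in connection with the Preparata codes. Bending and Fon-Der-Flaass \cite{BF} obtained these parameters from any crooked function.
\item There is a $(q^{2t},q^{2t-1},q)$-cover for every $t$ and every \emph{even} $q$, as proved by de Caen and Fon-Der-Flaass \cite{CF}.
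\end{enumerate}

The first three constructions have $r\leq\sqrt n$. The last two go beyond this bound, but they depend on characteristic two. As far as we know, it has remained open since \cite{CMM,CF} whether a $(q^{2t},q^{2t-1},q)$-cover exists for any odd $q$ and $t\geq2$. Indeed, we know of no earlier cover with $n=rc$ and $r>\sqrt n$ in which $n$ is not a power of two.

We obtain such covers from ovoids. An ovoid of the hyperbolic quadric $Q^+(7,q)$ is a set of $q^3+1$ points of the quadric, no two of which are orthogonal. The following theorem collects the known existence results, see also \cite[Table 1]{BDGT}.

\begin{thm}[Kantor \cite{Kantor}; Conway, Kleidman and Wilson \cite{CKW}]\label{Ovoids}
The quadric $Q^+(7,q)$ has an ovoid if $q$ is even, if $q\equiv0$ or $2\pmod3$, or if $q$ is prime.
\end{thm}

Our main result is the following.

\begin{thm}\label{Main1}
Suppose that $Q^+(7,q)$ has an ovoid. Then a $(q^4,r,q^4/r)$-cover exists for every divisor $r>1$ of $q^3$. In particular, if $q$ is prime or $q\not\equiv1\pmod6$, then there is a distance-regular graph with intersection array
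$$
\{q^4-1,\ q^4-q,\ 1;\ 1,\ q,\ q^4-1\}.
$$
\end{thm}

For these odd $q$, the largest fibre size known in this class for $n=q^4$ thus rises from $q^2$ to $q^3$. The smallest new graph has $2187$ vertices and intersection array $\{80,78,1;1,3,80\}$. When $q$ is prime, the fibres cannot be any larger, and we get a complete answer.

\begin{cor}\label{Prime}
Let $p$ be a prime. A $(p^4,r,c)$-cover with $rc=p^4$ exists if and only if $r\in\{p,p^2,p^3\}$.
\end{cor}

Both statements are proved in Section \ref{sec:construction}.

Our second result is a converse. The Brouwer--Pasechnik graph $Z_q$, introduced in \cite{BP}, has vertex set $\F_q^3\times\F_q^3$. Two vertices $(a,w)$ and $(b,w')$ are adjacent when $a\neq b$ and $w'-w=a\times b$, where $\times$ is the cross product. We say that a cover \emph{extends} $Z_q$ if it contains $Z_q$ as an induced subgraph in such a way that each set $\{a\}\times\F_q^3$ is a fibre.

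\begin{thm}\label{Main2}
There is a $(q^4,q^3,q)$-cover which extends $Z_q$ if and only if $Q^+(7,q)$ has an ovoid.
\end{thm}

We prove this in Section \ref{sec:converse}. In Section \ref{sec:count} we show that the new arrays are realized by many graphs when $q$ is large.

\begin{thm}\label{Main3}
If $Q^+(7,q)$ has an ovoid, then there are at least $q^{3q^2/2-13q}$ pairwise non-isomorphic $(q^4,q^3,q)$-covers.
\end{thm}

\section{A cover of $K_{q^4}$ from an ovoid of $Q^+(7,q)$}\label{sec:construction}

This section contains the proof of Theorem \ref{Main1}. We reduce the problem to finding a map with a certain difference property, and then show that in dimension three such maps correspond to ovoids.

Let $X$ be a set of size $n\geq 3$ and let $G$ be an abelian group of order $r\geq2$. A function $f:X\times X\to G$ is \emph{skew} if $f(x,x)=0$ and $f(y,x)=-f(x,y)$ for all $x,y\in X$. It is a \emph{generalized Hadamard matrix} if, for all distinct $x,x'\in X$, the function
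$$
y\mapsto f(x,y)-f(x',y)
$$
takes every value in $G$ exactly $n/r$ times. For skew $f$, let $\Gamma(f)$ be the graph on $X\times G$ in which $(x,w)$ and $(y,w')$ are adjacent when $x\neq y$ and $w'-w=f(x,y)$. The next lemma is due to Godsil and Hensel \cite{GH}, see also \cite{CGSZ,KP}. We include its short proof.

\begin{lem}\label{Hadamard}
If $f$ is a skew generalized Hadamard matrix, then $\Gamma(f)$ is an $(n,r,n/r)$-cover.
\end{lem}

\begin{proof}
Adjacency is symmetric because $f$ is skew. The sets $\{x\}\times G$ are independent, and any two of them are joined by a perfect matching. Let $x\neq x'$. The common neighbours of $(x,w)$ and $(x',w')$ correspond to the solutions $y\notin\{x,x'\}$ of
$$
f(x,y)-f(x',y)=w'-w.
$$
This equation has $n/r$ solutions in $X$. Its left side equals $f(x,x')$ both at $y=x$ and at $y=x'$. If the two vertices are not adjacent, then neither $x$ nor $x'$ is a solution, and so there are exactly $n/r$ common neighbours.
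\end{proof}

Let $V$ be a vector space of dimension $d\geq2$ over $\F_q$. Let $B:V\times V\to V$ be an alternating bilinear map such that
\begin{equation}\label{Nonzero}
B(a,b)=0\quad\text{if and only if $a$ and $b$ are linearly dependent.}
\end{equation}
The Moore determinant $ab^q-a^qb$ on $\F_{q^d}$ is a classical example, see \cite[Proposition 2.1]{DT} for a proof. The cross product on $\F_q^3$ is another. By \eqref{Nonzero}, for each $u\neq0$ the set
$$
H_u=\{B(u,b):b\in V\}
$$
is a hyperplane of $V$. Adapting the terminology of \cite{BF}, we call a map $\varphi:V\to V$ \emph{$B$-crooked} if
$$
\varphi(a)-\varphi(a')\notin H_{a-a'}\qquad\text{for all distinct }a,a'\in V.
$$

\begin{prop}\label{Construction}
Let $\varphi$ be $B$-crooked, let $g:\F_q\times\F_q\to V$ be any skew function, and put $X=\F_q\times V$. Then
\begin{equation}\label{Formula}
f_g\big((i,a),(j,b)\big)=B(a,b)+i\varphi(b)-j\varphi(a)+g(i,j)
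\end{equation}
defines a skew generalized Hadamard matrix $f_g:X\times X\to V$. Hence $\Gamma(f_g)$ is a $(q^{d+1},q^d,q)$-cover.
\end{prop}

\begin{proof}
Since $B$ is alternating and $g$ is skew, $f_g$ is skew. Fix distinct $(i,a),(i',a')\in X$ and put $u=a-a'$. The difference of the two corresponding rows is
$$
R(j,b)=B(u,b)+(i-i')\varphi(b)-j\big(\varphi(a)-\varphi(a')\big)+g(i,j)-g(i',j).
$$
We must show that $R$ takes each value in $V$ exactly $q$ times.

\noindent\textbf{Case 1}: Assume that $i\neq i'$. Fix $j$, and suppose that $R(j,b)=R(j,b')$ with $b\neq b'$. Then
$$
\varphi(b)-\varphi(b')=-(i-i')^{-1}B(u,b-b')=B\big(b-b',(i-i')^{-1}u\big)\in H_{b-b'},
$$
which is impossible for a $B$-crooked map. Hence $b\mapsto R(j,b)$ is a permutation of $V$ for each of the $q$ values of $j$.

\noindent\textbf{Case 2}: Assume that $i=i'$, so that $u\neq0$. Then
$$
R(j,b)=B(u,b)-j\big(\varphi(a)-\varphi(a')\big)
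$$
is a linear function of $(j,b)$. Its image contains the hyperplane $H_u$ and the vector $\varphi(a)-\varphi(a')\notin H_u$. So $R$ maps a space of dimension $d+1$ linearly onto $V$, and each value has $q$ preimages.

The last assertion now follows from Lemma \ref{Hadamard}.
\end{proof}

Proposition \ref{Construction} is modelled on the construction of de Caen and Fon-Der-Flaass \cite{CF}. The same division into two cases is used in \cite[Proposition 3.3]{DT} for a function of Hawtin in characteristic two. In \cite{CF}, both maps come from one bilinear product, through $B(a,b)=a*b-b*a$ and $\varphi(a)=a*a$. This choice cannot work for odd $q$, because it gives $\varphi(a)=\varphi(-a)$. The proof above, however, needs no algebraic relation between $B$ and $\varphi$.

For the rest of Sections \ref{sec:construction}--\ref{sec:count}, let $V=\F_q^3$ with the standard dot product, and let $B(a,b)=a\times b$. Since $u\cdot(u\times b)=0$, the hyperplane $H_u$ is $u^\perp$. Therefore $\varphi$ is $B$-crooked if and only if
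\begin{equation}\label{Ovoidal}
(a-a')\cdot\big(\varphi(a)-\varphi(a')\big)\neq0\qquad\text{for all distinct }a,a'\in V.
\end{equation}
This is exactly the usual description of an ovoid in coordinates, see for instance \cite{BDGT}. We recall the argument.

\begin{lem}\label{Coordinates}
There is a map $\varphi:V\to V$ satisfying \eqref{Ovoidal} if and only if $Q^+(7,q)$ has an ovoid.
\end{lem}

\begin{proof}
Represent $Q^+(7,q)$ by the quadratic form $(s,a,w,t)\mapsto a\cdot w-st$ on $\F_q\times V\times V\times\F_q$, and let $P_\infty$ be the point $(0,0,0,1)$. The points of the quadric which are not orthogonal to $P_\infty$ are the points $P(a,w)=(1,a,w,a\cdot w)$. On the pair $P(a,w)$, $P(a',w')$, the associated bilinear form takes the value
$$
a\cdot w'+a'\cdot w-a\cdot w-a'\cdot w'=-(a-a')\cdot(w-w').
$$
If $\varphi$ satisfies \eqref{Ovoidal}, it follows that $P_\infty$ and the $q^3$ points $P(a,\varphi(a))$ form an ovoid.

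Conversely, suppose that there is an ovoid. By Witt's theorem we may assume that it contains $P_\infty$. Its other $q^3$ points $P(a,w)$ are pairwise non-orthogonal, so their coordinates $a$ are distinct. They therefore have the form $P(a,\varphi(a))$ for a map $\varphi:V\to V$, and this map satisfies \eqref{Ovoidal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Lemma \ref{Coordinates} there is a $B$-crooked map on $V=\F_q^3$. Proposition \ref{Construction}, with $g=0$, gives a skew generalized Hadamard matrix $f_0$ of order $q^4$ over $V$. Let $r>1$ divide $q^3$. As $V$ is elementary abelian, there is a homomorphism $\rho$ from $V$ onto a group of order $r$. Every element of this group has $q^3/r$ preimages, so $\rho\circ f_0$ is again a skew generalized Hadamard matrix. By Lemma \ref{Hadamard}, $\Gamma(\rho\circ f_0)$ is a $(q^4,r,q^4/r)$-cover. The last statement follows from Theorem \ref{Ovoids} on taking $r=q^3$.
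\end{proof}

\begin{proof}[Proof of Corollary \ref{Prime}]
If $rc=p^4$, then $c=a_1+2\geq2$. Since also $r\geq2$, we have $r\in\{p,p^2,p^3\}$. All three values occur by Theorems \ref{Ovoids} and \ref{Main1}.
\end{proof}

For odd $q\not\equiv1\pmod3$, the graphs can be written down explicitly from Kantor's unitary ovoids \cite{Kantor}. We give the formula together with a direct verification, so that these cases do not depend on Theorem \ref{Ovoids}. Choose $D,\varepsilon\in\F_q$ such that $-D$ is a non-square and $D\varepsilon^2=3$. If $q\equiv2\pmod3$, we may take $D=3$ and $\varepsilon=1$. If $q$ is a power of $3$, we may take $\varepsilon=0$ and let $-D$ be any non-square.

\begin{prop}\label{Explicit}
For $a=(x,y,s)\in\F_q^3$, put $N=x^2+Dy^2$ and $t=s-\varepsilon N$. Then the map
$$
\varphi(a)=\big(4(Nx+Dty),\ 4D(Ny-tx),\ D(t-\varepsilon N)\big)
$$
satisfies \eqref{Ovoidal}.
\end{prop}

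\begin{proof}
Let $a'=(x',y',s')$, with corresponding values $N'$ and $t'$. For a function $F$ on $V$, write $\Delta F=F(a)-F(a')$. Put $\sigma=xx'+Dyy'$ and $\omega=xy'-x'y$, so that $NN'=\sigma^2+D\omega^2$. Expanding, we find
\begin{align*}
\Delta x\,\Delta(Nx)+D\,\Delta y\,\Delta(Ny)&=N^2+N'^2-(N+N')\sigma,\\
\Delta x\,\Delta(ty)-\Delta y\,\Delta(tx)&=\omega\,\Delta t,\\
D\,\Delta s\,\Delta(t-\varepsilon N)&=D(\Delta t)^2-3(N-N')^2.
\end{align*}
Multiply these equations by $4$, $4D$ and $1$ respectively, and add them. This gives
\begin{align*}
(a-a')\cdot\big(\varphi(a)-\varphi(a')\big)
&=(N+N')^2-4(N+N')\sigma+4NN'+4D\omega\,\Delta t+D(\Delta t)^2\\
&=(N+N'-2\sigma)^2+D(\Delta t+2\omega)^2\\
&=\big((\Delta x)^2+D(\Delta y)^2\big)^2+D(\Delta t+2\omega)^2.
\end{align*}
Suppose that this is zero. Since $-D$ is a non-square, both $(\Delta x)^2+D(\Delta y)^2$ and $\Delta t+2\omega$ vanish. For the same reason $\Delta x=\Delta y=0$. Then $\omega=0$ and $N=N'$, so $\Delta t=0$ and $a=a'$.
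\end{proof}

For $q=3$ we may take $D=1$ and $\varepsilon=0$, which gives
$$
\varphi(x,y,s)=\big((x^2+y^2)x+sy,\ (x^2+y^2)y-sx,\ s\big).
$$
The resulting graph with array $\{80,78,1;1,3,80\}$ has vertex set $\F_3\times\F_3^3\times\F_3^3$. Distinct vertices $(i,a,w)$ and $(j,b,w')$ are adjacent when $w'-w=a\times b+i\varphi(b)-j\varphi(a)$.

\section{Covers which extend $Z_q$}\label{sec:converse}

We now prove Theorem \ref{Main2}. The point is that two vertices at distance at most two in $Z_q$ already have, inside $Z_q$, all the common neighbours that a $(q^4,q^3,q)$-cover allows.

\begin{lem}\label{Full}
Let $(a,w)$ and $(a',w')$ be vertices of $Z_q$ with $a\neq a'$ and $(a-a')\cdot(w-w')=0$. They have $q-2$ common neighbours in $Z_q$ if they are adjacent, and $q$ common neighbours otherwise.
\end{lem}

\begin{proof}
This is part of the computation in \cite[Proposition 3.1]{BP}. The common neighbours correspond to the solutions $b\notin\{a,a'\}$ of
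$$
(a-a')\times b=w'-w.
$$
Since $w'-w\in(a-a')^\perp=H_{a-a'}$, there are $q$ solutions in $V$. The left side equals $a\times a'$ both at $b=a$ and at $b=a'$. So $a$ and $a'$ are both solutions if the vertices are adjacent, and neither is a solution otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Suppose that $Q^+(7,q)$ has an ovoid, and let $f_0$ be as in the proof of Theorem \ref{Main1}. By \eqref{Formula} we have $f_0((0,a),(0,b))=a\times b$. Hence the fibres of $\Gamma(f_0)$ indexed by $\{0\}\times V$ induce $Z_q$, and $\Gamma(f_0)$ extends $Z_q$.

Conversely, let $\Gamma$ be a $(q^4,q^3,q)$-cover which extends $Z_q$, and choose a vertex $v$ of $\Gamma$ outside $Z_q$. For each $a\in V$, the vertex $v$ has exactly one neighbour in the fibre $\{a\}\times V$. Call this neighbour $(a,\varphi(a))$.

Suppose that \eqref{Ovoidal} fails for some $a\neq a'$. By Lemma \ref{Full}, and counting $v$ as well, the vertices $(a,\varphi(a))$ and $(a',\varphi(a'))$ have at least $q-1$ common neighbours in $\Gamma$ if they are adjacent, and at least $q+1$ otherwise. This contradicts $a_1=q-2$ and $c=q$. Hence $\varphi$ satisfies \eqref{Ovoidal}, and Lemma \ref{Coordinates} gives an ovoid.
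\end{proof}

\section{A lower bound for the number of $(q^4,q^3,q)$-covers}\label{sec:count}

To prove Theorem \ref{Main3}, we keep $\varphi$ fixed and vary $g$ in \eqref{Formula}. Write $q=p^e$, and let $\varphi$ satisfy \eqref{Ovoidal}. After subtracting a constant, we may assume that $\varphi(0)=0$. Let $\mathcal G$ be the set of skew functions $g:\F_q\times\F_q\to V$ with $g(0,j)=0$ for all $j$. Then
$$
|\mathcal G|=q^{3(q-1)(q-2)/2}.
$$

\begin{lem}\label{Few}
For each $h\in\mathcal G$, there are at most $q^{4q+9e}$ functions $g\in\mathcal G$ with $\Gamma(f_g)\cong\Gamma(f_h)$.
\end{lem}

\begin{proof}
Two distinct vertices of a cover lie in the same fibre exactly when they are at distance three. So an isomorphism from $\Gamma(f_g)$ to $\Gamma(f_h)$ has the form $(x,w)\mapsto(\pi(x),\theta_x(w))$, where $\pi$ is a permutation of $X$ and each $\theta_x$ is a permutation of $V$. Since edges are preserved,
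\begin{equation}\label{Edges}
\theta_y\big(w+f_g(x,y)\big)=\theta_x(w)+f_h\big(\pi(x),\pi(y)\big)
\end{equation}
for all $w\in V$ and all $x\neq y$. This equation also holds trivially for $x=y$.

Put $T_g(x,y,z)=f_g(x,y)+f_g(y,z)+f_g(z,x)$, and let $o=(0,0)\in X$. Three applications of \eqref{Edges} give
$$
\theta_o\big(w+T_g(o,y,z)\big)=\theta_o(w)+T_h\big(\pi(o),\pi(y),\pi(z)\big).
$$
For fixed $y\neq o$, the function $z\mapsto T_g(o,y,z)$ is onto $V$, because $f_g$ is a skew generalized Hadamard matrix. Hence, for every $v\in V$, the difference $A(v)=\theta_o(w+v)-\theta_o(w)$ does not depend on $w$. It follows that $A$ is an automorphism of the additive group of $V$, and that
$$
A\big(T_g(o,y,z)\big)=T_h\big(\pi(o),\pi(y),\pi(z)\big).
$$

Now take $y=(i,0)$ and $z=(j,0)$. Since $\varphi(0)=0$ and $g\in\mathcal G$, we have $T_g(o,y,z)=g(i,j)$. Thus $g$ is determined by $h$, by $A$, and by the $q$ elements $\pi(i,0)$ of $X$. There are at most $p^{9e^2}=q^{9e}$ choices for $A$, and at most $q^{4q}$ choices for these elements.
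\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
By Proposition \ref{Construction}, each $g\in\mathcal G$ gives a $(q^4,q^3,q)$-cover. By Lemma \ref{Few}, these covers fall into at least $|\mathcal G|/q^{4q+9e}$ isomorphism classes. Since $q\geq2^e\geq2e$, we have
$$
\frac{3(q-1)(q-2)}{2}-4q-9e\geq\frac{3q^2}{2}-13q,
$$
and the theorem follows.
\end{proof}

\section{Concluding Remarks}

No bilinear formula can give our covers, by the following well-known argument. Suppose that a skew generalized Hadamard matrix $f:\F_p^{2m}\times\F_p^{2m}\to\F_p^s$ is bilinear. Then every non-trivial linear combination of its coordinates is a non-degenerate alternating form. The Pfaffian of this combination is a form of degree $m$ in $s$ variables with no non-trivial zero. The Chevalley--Warning theorem then gives $s\leq m$, that is, $r\leq\sqrt n$.

Two parts of the existence problem for $(q^{2t},q^{2t-1},q)$-covers are not settled here. The first is $t=2$ with $q\equiv1\pmod6$ not prime, where the smallest case is $q=25$. We know of no ovoid of $Q^+(7,q)$ for these $q$. By Theorem \ref{Main2}, a cover for such a $q$ would either fail to extend $Z_q$ or produce such an ovoid.

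The second is $t\geq3$ with $q$ odd. By Proposition \ref{Construction}, it would be enough to find a $B$-crooked map in dimension $2t-1$ for some $B$ satisfying \eqref{Nonzero}. For even $q$, the Moore determinant and $\varphi(a)=a^{q+1}$ form such a pair, and they give the parameters of \cite{CF}. For odd $q$, we do not know whether such a pair exists.

\begin{thebibliography}{99}

\bibitem{BDGT} D.~Bartoli, N.~Durante, G.~G. Grimaldi, and M.~Timpanella. Ovoids of $Q^+(7,q)$ of low-degree. arXiv:2502.02219, 2025.

\bibitem{BF} T.~D. Bending and D.~Fon-Der-Flaass. Crooked functions, bent functions, and distance regular graphs. \emph{Electron. J. Combin.}, 5:R34, 1998.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{BP} A.~E. Brouwer and D.~V. Pasechnik. Two distance-regular graphs. \emph{J. Algebraic Combin.}, 36:403--407, 2012.

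\bibitem{CF} D.~de~Caen and D.~Fon-Der-Flaass. Distance regular covers of complete graphs from Latin squares. \emph{Des. Codes Cryptogr.}, 34:149--153, 2005.

\bibitem{CMM} D.~de~Caen, R.~Mathon, and G.~E. Moorhouse. A family of antipodal distance-regular graphs related to the classical Preparata codes. \emph{J. Algebraic Combin.}, 4:317--327, 1995.

\bibitem{CKW} J.~H. Conway, P.~B. Kleidman, and R.~A. Wilson. New families of ovoids in $O_8^+$. \emph{Geom. Dedicata}, 26:157--170, 1988.

\bibitem{CGSZ} G.~Coutinho, C.~Godsil, M.~Shirazi, and H.~Zhan. Equiangular lines and covers of the complete graph. \emph{Linear Algebra Appl.}, 488:264--283, 2016.

\bibitem{DT} J.~D'haeseleer and V.~Taranchuk. On the chromatic number of Grassmann graphs. arXiv preprint, 2025.

\bibitem{GH} C.~D. Godsil and A.~D. Hensel. Distance regular covers of the complete graph. \emph{J. Combin. Theory Ser. B}, 56:205--238, 1992.

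\bibitem{Kantor} W.~M. Kantor. Ovoids and translation planes. \emph{Canad. J. Math.}, 34:1195--1207, 1982.

\bibitem{KP} M.~Klin and C.~Pech. A new construction of antipodal distance regular covers of complete graphs through the use of Godsil--Hensel matrices. \emph{Ars Math. Contemp.}, 4:205--243, 2011.

\end{thebibliography}

\end{document}
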